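\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}

\def\C{\mathbb C}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\P{\mathbb P}
\def\E{\mathsf E}
\def\A{\mathsf A}
\def\cH{\mathcal H}
\def\cM{\mathcal M}
\def\cE{\mathcal E}
\def\OSigma{\bar\Sigma}
\def\SL{\mathrm{SL}}
\def\le{\leqslant}
\def\ge{\geqslant}

\title[Preimages in Bott-Samelson varieties]{Bases of equivariant cohomology of preimages in Bott-Samelson varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\pi:\Sigma\to G/B$ be the canonical map of a Bott-Samelson variety. Shchigolev proved, under a restriction on the coefficients, that $H_T^\bullet(\Sigma)$ surjects onto the cohomology of the fibre over a $T$-fixed point and of its complement, and he constructed bases of both. For rational coefficients, we determine all closed subsets $Y\subset G/B$ that can replace the point. They are those for which $H^i(X_w\setminus Y)$ has weights at most $i$ for every $i$ and every Schubert variety $X_w$. Over an arbitrary commutative ring, we construct explicit bases, indexed by a simplicial complex and its Alexander dual, for a class of subsets that contains all closed subsets stable under some Borel subgroup.

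As an application, we show that surjectivity holds for all translates of all closed subsets stable under a connected subgroup $H$ if and only if $H$ is spherical of minimal rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a connected semisimple complex group with maximal torus $T$ and flag variety $X=G/B$, and let $\pi:\Sigma\to X$ be the canonical map of the Bott-Samelson variety attached to a sequence $s=(s_1,\ldots,s_r)$ of simple reflections. Our starting point is Shchigolev's paper~\cite{S1}, which builds on H\"arterich's work~\cite{H}. There the ring of coefficients $k$ is a principal ideal domain, in which $2$ must be invertible if the root system has a component of type $C_n$. Shchigolev constructs a family of bases $B_\rho$ of $H_T^\bullet(\Sigma,k)$. For each $T$-fixed point $x\in X$, he proves that a suitable subset of a suitable $B_\rho$ restricts to a basis of $H_T^\bullet(\pi^{-1}(x),k)$, and likewise for $\Sigma\setminus\pi^{-1}(x)$. In particular, both restriction maps are surjective. We look for the exact range of this theorem.

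\begin{problem}\label{problem}
For which closed subsets $Y\subset X$ and which rings $k$ do these statements hold for all $\Sigma$ with $\pi^{-1}(Y)$ in place of $\pi^{-1}(x)$? What are the bases?
\end{problem}

Our main result (Theorem~\ref{thm:main}) settles the first question for $k=\Q$ with no assumption on $Y$. The statements hold if and only if
\begin{equation}\tag{W}\label{W}
H^i(X_w\setminus Y,\Q)\text{ has weights at most }i\text{ for all }i\text{ and all }w\in W.
\end{equation}
Here $X_w$ is a Schubert variety and the weights are those of Deligne's mixed Hodge structure. So each $X_w\setminus Y$ has to obey the weight bound of a complete variety. Surjectivity onto the equivariant cohomology of the complement alone is a weaker property, and Theorem~\ref{thm:open} characterizes it too.

We answer the second question, over every commutative ring, for a class of subsets that we call {\it linear}. For a simple reflection $t$, let $\E_tY$ be the union of the fibres of $G/B\to G/P_t$ that meet $Y$, and let $\A_tY$ be the union of those contained in $Y$. We say that $Y$ is linear if all sets obtained from it by iterating these operations meet all such fibres in connected sets. Points and, more generally, closed subsets stable under any Borel subgroup are linear. The basis for $\pi^{-1}(Y)$ is then found in three steps (Theorem~\ref{thm:basis}):
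\begin{enumerate}
\item take any $\rho$ and label the elements of $B_\rho$ by the subsets $D\subset\{1,\ldots,r\}$;
\item for $i=r,\ldots,1$, apply to $Y$ the operation $\A_{s_i}$ if $i\in D$ and $\E_{s_i}$ otherwise;
\item keep the label $D$ if the resulting set contains the base point of $X$.
\end{enumerate}
The labels kept form a simplicial complex independent of $\rho$, and its Alexander dual gives a basis for $\Sigma\setminus\pi^{-1}(Y)$. When $Y$ is a point, this removes both the restriction on $k$ and the special choice of $\rho$ in~\cite{S1}. The rule is valid for all translates of $Y$ only if $Y$ is linear (Proposition~\ref{prop:converse}). We also find all connected subgroups $H\subset G$ whose closed stable subsets, together with their translates, satisfy the theorem. They are the spherical subgroups of minimal rank (Theorem~\ref{thm:subgroups}), which Ressayre~\cite{R} classified.

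In positive characteristic our answer to the first question is less complete. If~\eqref{W} fails, then surjectivity fails over every field. If~\eqref{W} holds, then it can fail in only finitely many characteristics, and any finite set of primes occurs (Corollary~\ref{cor:primes} and Section~\ref{sec:examples}). We have an exact criterion over every field when the intersections of $Y$ with the Schubert cells are paved by affine spaces (Theorem~\ref{thm:paved}). For arbitrary $Y$ and $k$, the motivic form of~\eqref{W} is equivalent to a splitting of motives (Theorem~\ref{thm:motives}). This is stronger than surjectivity, and we do not have an analogue of~\eqref{W} for surjectivity itself in characteristic $p$.

Several earlier results lie close to ours. De Cataldo, Haines and Li~\cite[Section~2.4]{DHL} used weights to prove that the $\ell$-adic intersection cohomology of a $B$-variety proper over a Schubert variety surjects onto the cohomology of each fibre. For Borel-stable $Y$, surjectivity (without our bases) also follows from a standard argument with Bia\l ynicki-Birula cells, see Section~\ref{sec:borel}. Its counterpart for real Soergel bimodules is Gobet's theory of twisted filtrations~\cite{Go}. A topological construction of the bases $B_\rho$, with $2$ invertible, is given in~\cite{S2}. The recursion behind our simplicial complex is modelled on order shattering of set systems~\cite{ARS}, and the passage between cells and Bott-Samelson varieties in Section~\ref{sec:tame} is a d\'evissage familiar from Kazhdan-Lusztig theory. To our knowledge, the criterion~\eqref{W}, the bases for linear subsets and the characterization of subgroups are new.

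Section~\ref{sec:BS} fixes the notation and defines the bases $B_\rho$ over $\Z$. Linear subsets are treated in Section~\ref{sec:linear} and the criterion~\eqref{W} is proved in Section~\ref{sec:criterion}. Section~\ref{sec:coeff} deals with other coefficients, and Section~\ref{sec:appl} contains applications and examples.

\section{Bott-Samelson variety}\label{sec:BS}

\subsection{Notation}
Varieties are complex and may be reducible. Open and closed subsets are taken in the Zariski topology, and cohomology in the classical one. The empty set counts as connected.

Let $B\supset T$ be a Borel subgroup, $W$ the Weyl group and $U_\beta$ the root subgroup of a root $\beta$. We write $w$ for the point $wB\in X$, and put $C_w=BwB/B$ and $X_w=\overline{C_w}$. For a simple reflection $t=s_\alpha$, the projection $q_t:X\to G/P_t$ is a $\P^1$-bundle. Its fibres are called {\it $t$-lines}, or just {\it lines}. If $u\in W$ and $u<ut$, then the $t$-line through $u$ is
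\begin{equation}\label{eq:line}
\{u\}\sqcup U_\beta\cdot ut,\qquad\text{where }\beta=u(\alpha)>0,
\end{equation}
and $U_\beta$ acts freely on the second part.

For a sequence $s=(s_1,\ldots,s_r)$ of simple reflections $s_i=s_{\alpha_i}$, the Bott-Samelson variety is
$$
\Sigma=\{(x_1,\ldots,x_r)\in X^r\mid q_{s_i}(x_{i-1})=q_{s_i}(x_i)\text{ for all }i\},\qquad x_0=e,
$$
and $\pi(x_1,\ldots,x_r)=x_r$. It is a smooth projective $B$-variety of dimension $r$. For $r=0$, it is a point mapped to $e$. If $s$ is a reduced expression of $w$, then $\pi(\Sigma)=X_w$ and $\pi$ is an isomorphism over $C_w$. For $V\subset X$, we set
$$
\Sigma_V=\pi^{-1}(V),\qquad\OSigma_V=\Sigma\setminus\Sigma_V.
$$
Primes refer to the truncated sequence $s'=(s_1,\ldots,s_{r-1})$. Forgetting $x_r$ gives a $\P^1$-bundle $p:\Sigma\to\Sigma'$, and $\pi$ maps $p^{-1}(y)$ isomorphically onto the $s_r$-line through $\pi'(y)$.

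The letter $L$ always denotes a subtorus of $T$ that stabilizes the subset of $X$ under consideration, and $S_L=H_L^\bullet(\mathrm{pt},k)$. The choice $L=T$ is the setting of~\cite{S1}. The choice $L=1$ is always available and gives ordinary cohomology.

\subsection{Copy and concentration}
Let $r>0$ and let $\sigma:\Sigma'\to\Sigma$ be the section of $p$ given by $x_r=x_{r-1}$. Let $h_e\in H^2_T(\Sigma,\Z)$ be the class of the divisor $\sigma(\Sigma')$ and put $h_{s_r}=h_e-p^*\sigma^*h_e$. Both classes have degree one on the fibres of $p$. For $f\in H_T^\bullet(\Sigma',\Z)$ and $t\in\{e,s_r\}$, we define
$$
\Delta f=p^*f,\qquad\nabla_tf=h_t\,p^*f.
$$
The $T$-fixed points of $\Sigma$ are the points $(\gamma_1,\gamma_1\gamma_2,\ldots,\gamma_1\cdots\gamma_r)$ with $\gamma_i\in\{e,s_i\}$. At such a point, $h_t$ takes the value $\gamma_1\cdots\gamma_r(-\alpha_r)$ if $\gamma_r=t$ and the value $0$ otherwise. So $\Delta$ and $\nabla_t$ are the operators of~\cite{S1}.

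For $r>0$, an {\it index} is a triple $\rho=(t,\rho_0,\rho_1)$, where $t\in\{e,s_r\}$ and $\rho_0,\rho_1$ are indices for $s'$. For $r=0$, there is a single index. Let $[r]=\{1,\ldots,r\}$. For $D\subset[r]$, we define $b_D^\rho\in H_T^{2|D|}(\Sigma,\Z)$ by $b_\varnothing^\rho=1$ if $r=0$ and by
\begin{equation}\label{eq:b}
b_D^\rho=\begin{cases}\Delta\, b_D^{\rho_0}&\text{if }r\notin D;\\ \nabla_t\,b_{D\setminus\{r\}}^{\rho_1}&\text{if }r\in D\end{cases}
\end{equation}
if $r>0$. These classes form the set $B_\rho$. We use the same symbols for their images in $H_L^\bullet(\Sigma,k)$. If $t=e$ is chosen at every step, then $b_D^\rho$ is the product of the classes of the divisors $\{x_i=x_{i-1}\}$ with $i\in D$.

\subsection{Two reductions}
Let $k$ be a field. We call a closed subset $Y\subset X$ {\it $k$-admissible} if $H^\bullet(\Sigma,k)\to H^\bullet(\Sigma_Y,k)$ is surjective for every sequence $s$. This depends only on the characteristic of $k$.

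\begin{lemma}\label{lem:duality}
Let $k$ be a field and $Y\subset X$ be closed. Then $H^\bullet(\Sigma,k)\to H^\bullet(\Sigma_Y,k)$ is surjective if and only if $H^\bullet(\Sigma,k)\to H^\bullet(\OSigma_Y,k)$ is surjective.
\end{lemma}
\begin{proof}
The second map is surjective if and only if all maps $H^i(\Sigma,\OSigma_Y;k)\to H^i(\Sigma,k)$ are injective. Poincar\'e-Lefschetz duality identifies them with the maps $H_{2r-i}(\Sigma_Y,k)\to H_{2r-i}(\Sigma,k)$, whose transposes make up the first map.
\end{proof}

\begin{lemma}\label{lem:LH}
Let $V\subset X$ be open or closed and $M\subset B_\rho$. If $M$ restricts to a basis of $H^\bullet(\Sigma_V,\Z)$, then it restricts to a basis of $H^\bullet(\Sigma_V,k)$ for every commutative ring $k$. If $M$ restricts to a basis of $H^\bullet(\Sigma_V,k)$, then it restricts to an $S_L$-basis of $H_L^\bullet(\Sigma_V,k)$.
\end{lemma}
\begin{proof}
A variety has the homotopy type of a finite CW complex, so the first claim follows from the universal coefficient theorem. The second is the Leray-Hirsch theorem for the Borel construction of $\Sigma_V$.
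\end{proof}

\section{Bases for linear subsets}\label{sec:linear}

\subsection{Two operations}
For $V\subset X$, let $\E_tV$ be the union of the $t$-lines that meet $V$, and $\A_tV$ the union of the $t$-lines contained in $V$. We have $X\setminus\E_tV=\A_t(X\setminus V)$. Since $q_t$ is proper and open, both operations preserve closed sets and open sets. They also commute with translations by $G$. For $D\subset[r]$, put
$$
V_{s,D}=\mathsf O_1\mathsf O_2\cdots\mathsf O_rV,\qquad\text{where }\mathsf O_i=\A_{s_i}\text{ for }i\in D\text{ and }\mathsf O_i=\E_{s_i}\text{ for }i\notin D,
$$
and
$$
K(s,V)=\{D\subset[r]\mid e\in V_{s,D}\}.
$$
The operations are monotone and $\A_tV\subset\E_tV$. Hence $K(s,V)$ is closed under taking subsets, that is, it is a (possibly empty) simplicial complex. The definitions give
\begin{gather}
K(s,V)=K(s',\E_{s_r}V)\sqcup\{D\cup\{r\}\mid D\in K(s',\A_{s_r}V)\},\label{eq:K}\\
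K(s,X\setminus V)=\{D\subset[r]\mid[r]\setminus D\notin K(s,V)\}.\notag
\end{gather}
The second formula says that $K(s,X\setminus V)$ is the Alexander dual of $K(s,V)$.

A closed subset $Y\subset X$ is {\it linear} if every set $Y_{s,D}$, including $Y$ itself, meets every line in a connected set. Such an intersection is empty, a point or the whole line. If $Y$ is linear, then so are $\E_tY$, $\A_tY$ and $gY$ for $g\in G$.

\begin{lemma}\label{lem:borel}
A closed subset stable under some Borel subgroup of $G$ is linear. In particular, every point is linear.
\end{lemma}
\begin{proof}
After a translation, the Borel subgroup is $B$. The operations preserve closed $B$-stable sets. Every line is a $B$-translate of a line~\eqref{eq:line}, and a closed $B$-stable set meets the latter in $\varnothing$, in $\{u\}$ or in the whole line.
\end{proof}

\subsection{An exact sequence}
In the next lemma, the coefficients are $\Z$.

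\begin{lemma}\label{lem:sequence}
Let $r>0$. Let $V$ be either a closed subset of $X$ that meets every $s_r$-line in a connected set, or the complement of such a subset. Put $Z^+=\Sigma'_{\E_{s_r}V}$ and $Z^-=\Sigma'_{\A_{s_r}V}$. There is an exact sequence
$$
\cdots\to H^i(Z^+)\xrightarrow{p^*}H^i(\Sigma_V)\xrightarrow{\ \tau\ }H^{i-2}(Z^-)\to H^{i+1}(Z^+)\to\cdots
$$
such that $\tau((\nabla_tf)|_{\Sigma_V})=f|_{Z^-}$ for all $f$ and both $t\in\{e,s_r\}$.
\end{lemma}
\begin{proof}
Write $Z=\Sigma_V$ and $P=p^{-1}(Z^-)$. Then $p(Z)=Z^+$ and $P\subset Z$. Put $F=Z^+\setminus Z^-$ and $\tilde F=Z\setminus P$. We first show that
\begin{equation}\label{eq:excision}
p^*:H^\bullet(Z^+,Z^-)\to H^\bullet(Z,P)
\end{equation}
is an isomorphism.

{\it Case 1: $V$ is closed.} All four spaces in~\eqref{eq:excision} are compact, so this map is $H_c^\bullet(F)\to H_c^\bullet(\tilde F)$. By the assumption on $V$, the proper map $\tilde F\to F$ is bijective. Hence it is a homeomorphism.

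{\it Case 2: $V$ is open.} Now $p:Z\to Z^+$ is a submersion of manifolds, and the embeddings $i:F\to Z^+$ and $\tilde\imath:\tilde F\to Z$ are closed. The set $p^{-1}(F)\setminus Z$ is closed in $p^{-1}(F)$ and meets each fibre once. As $p^{-1}(F)\to F$ is proper, this set is the image of a continuous section. Thus $\tilde F\to F$ is a locally trivial bundle with fibre $\C$. Smooth base change gives $\tilde\imath^!\underline\Z\simeq p^*i^!\underline\Z$. So~\eqref{eq:excision} is the map $H^\bullet(F,i^!\underline\Z)\to H^\bullet(\tilde F,p^*i^!\underline\Z)$, which is bijective by homotopy invariance.

In both cases, the exact sequences of the two pairs combine into the Mayer-Vietoris sequence
$$
\cdots\to H^i(Z^+)\to H^i(Z)\oplus H^i(Z^-)\to H^i(P)\to H^{i+1}(Z^+)\to\cdots.
$$
By the projective bundle formula, $H^i(P)=p^*H^i(Z^-)\oplus h_e\,p^*H^{i-2}(Z^-)$. Cancelling the summand $H^i(Z^-)$, we obtain the required sequence, in which $\tau$ restricts a class to $P$ and takes the coefficient of $h_e$. The formula for $\tau$ follows, because $h_e-h_{s_r}$ is pulled back from $\Sigma'$.
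\end{proof}

\subsection{The bases}

\begin{theorem}\label{thm:basis}
Let $Y\subset X$ be linear, $k$ be any commutative ring and $\rho$ be any index. Then
\begin{enumerate}
\item the classes $b_D^\rho$ with $D\in K(s,Y)$ restrict to an $S_L$-basis of $H_L^\bullet(\Sigma_Y,k)$;
\item the classes $b_D^\rho$ with $[r]\setminus D\notin K(s,Y)$ restrict to an $S_L$-basis of $H_L^\bullet(\OSigma_Y,k)$.
\end{enumerate}
In particular, $B_\rho$ is a basis of $H_L^\bullet(\Sigma,k)$, and both restriction maps are surjective.
\end{theorem}
\begin{proof}
Let $V$ be a linear set or the complement of one. The sets $\E_tV$ and $\A_tV$ are again of this kind. By Lemma~\ref{lem:LH} and Alexander duality of the complexes, it suffices to prove that the $b_D^\rho$ with $D\in K(s,V)$ restrict to a basis of $H^\bullet(\Sigma_V,\Z)$.

We use induction on $r$. If $r=0$, then either $\Sigma_V$ is a point and $K(s,V)=\{\varnothing\}$, or both are empty. Let $r>0$ and $\rho=(t,\rho_0,\rho_1)$, and use the notation of Lemma~\ref{lem:sequence}. By induction, the $b_D^{\rho_0}$ with $D\in K(s',\E_{s_r}V)$ give a basis of $H^\bullet(Z^+)$, and the $b_D^{\rho_1}$ with $D\in K(s',\A_{s_r}V)$ give a basis of $H^\bullet(Z^-)$. Both groups vanish in odd degrees, so we have an exact sequence
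$$
0\to H^\bullet(Z^+)\xrightarrow{p^*}H^\bullet(\Sigma_V)\xrightarrow{\ \tau\ }H^{\bullet-2}(Z^-)\to0.
$$
By~\eqref{eq:b} and~\eqref{eq:K}, our classes with $r\notin D$ are the images under $p^*$ of the first basis. Those with $r\in D$ are mapped by $\tau$ bijectively onto the second basis. Together they form a basis of the middle term.

For the last assertion, take $Y=X$.
\end{proof}

If $Y$ is linear and $T$-stable, the complex can be computed inside $W$. Indeed, the $t$-line through $w$ has the two fixed points $w$ and $wt$. It meets $Y$ if and only if $Y$ contains one of them, and it lies in $Y$ if and only if $Y$ contains both. Therefore
$$
(\E_tY)^T=Y^T\cup Y^Tt,\qquad(\A_tY)^T=Y^T\cap Y^Tt.
$$
For instance, $G=\SL_3(\C)$, $s=(s_1,s_2,s_1)$ and $Y=\{e\}$ give $K(s,Y)=\{\varnothing,\{1\}\}$. The basis for the complement consists of all $b_D^\rho$ with $D\ne\{2,3\},\{1,2,3\}$.

\subsection{The converse}

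\begin{proposition}\label{prop:converse}
Let $Y\subset X$ be closed and $k$ be a field. The following are equivalent:
\begin{enumerate}
\item $Y$ is linear;
\item for all $g\in G$, $s$ and $\rho$, the classes $b_D^\rho$ with $D\in K(s,gY)$ span $H^\bullet(\Sigma_{gY},k)$;
\item all translates of all sets $Y_{s,D}$ are $k$-admissible.
\end{enumerate}
\end{proposition}
\begin{proof}
Theorem~\ref{thm:basis} shows that (1) implies (2) and (3). For the sequence $(t)$, the variety $\Sigma$ is the $t$-line through $e$, and surjectivity in degree zero says that $\Sigma_Y$ is connected. As $G$ acts transitively on $t$-lines, (3) implies (1).

Suppose that $Y$ is not linear. Choose $s$ of minimal length such that some $s_1$-line $\ell$ meets one of the sets $Y_D:=Y_{(s_2,\ldots,s_r),D}$ in a disconnected set. Here we label by subsets $D\subset\{2,\ldots,r\}$. After a translation, $e\in\ell$. By minimality, Lemma~\ref{lem:sequence} can be applied at each of the steps $r,r-1,\ldots,2$. For Euler characteristics, it gives
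$$
\chi(\Sigma_Y)=\sum_D\chi(\ell\cap Y_D).
$$
On the other hand, $D\in K(s,Y)$ if and only if $\ell$ meets $Y_D$, and $D\cup\{1\}\in K(s,Y)$ if and only if $\ell\subset Y_D$. So $D$ contributes $\chi(\ell\cap Y_D)$ elements to $K(s,Y)$ if $\ell\cap Y_D$ is connected, and only one element if $\ell\cap Y_D$ is a finite set with at least two points. Hence $|K(s,Y)|<\chi(\Sigma_Y)\le\dim H^\bullet(\Sigma_Y,k)$, and (2) fails.
\end{proof}

\section{The weight criterion}\label{sec:criterion}

In this section, the coefficients are $\Q$, the closed set $Y\subset X$ is arbitrary, and $O=X\setminus Y$.

\subsection{Weights}
The cohomology of a pair formed by a variety and a closed subvariety carries a functorial mixed Hodge structure. It is compatible with exact sequences of triples and, up to the usual Tate twists, with Thom isomorphisms and Gysin sequences. We need two further results of Deligne (\cite[Theorem~8.2.4]{D3} and~\cite[Corollary~3.2.17]{D2}):
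\begin{itemize}
\item[(H1)] if $V$ is complete, then $H^i(V)$ has weights at most $i$, and it is pure of weight $i$ if $V$ is also smooth;
\item[(H2)] if $V$ is open in a smooth complete variety $\bar V$, then the image of $H^i(\bar V)\to H^i(V)$ is the part $W_iH^i(V)$ of weights at most $i$.
\end{itemize}
All this holds for $L$-equivariant cohomology too. Indeed, $H_L^i(V)=H^i(V\times^L(\C^{n+1}\setminus0)^{\dim L})$ for large $n$, and the variety on the right is a locally trivial bundle over $(\P^n)^{\dim L}$ with fibre $V$.

\subsection{Tame varieties}\label{sec:tame}
We consider $L$-varieties $N$ with an equivariant morphism $f:N\to X$ that admit a {\it completion}. By this we mean a projective $L$-variety $\bar N$ containing $N$ as an open stable subset, together with an equivariant extension of $f$ to $\bar N$. Put $\partial N=\bar N\setminus N$ and
$$
\cH^i(N)=H_L^i\big(f^{-1}(O),\,f^{-1}(O)\cap\partial N\big),
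$$
where the preimages are taken in $\bar N$.

This mixed Hodge structure does not depend on the completion. Given two completions $\bar N_1,\bar N_2$, the closure of the diagonal copy of $N$ in $\bar N_1\times_X\bar N_2$ is a third one. Its projections to $\bar N_1$ and $\bar N_2$ are proper and are isomorphisms over $N$. By proper base change, they induce isomorphisms of the relative cohomology groups.

We call $N$ {\it tame} if $\cH^i(N)$ has weights at most $i$ for all $i$. For projective $N$, we have $\cH^i(N)=H_L^i(f^{-1}(O))$. In particular,
\begin{equation}\label{eq:twocases}
\cH^i(X_w)=H_L^i(X_w\setminus Y),\qquad\cH^i(\Sigma)=H_L^i(\OSigma_Y).
\end{equation}

\begin{lemma}\label{lem:tame}
\begin{enumerate}
\item Let $N'\subset N$ be closed, $L$-stable and tame. Then $N$ is tame if and only if $N\setminus N'$ is tame.
\item If $N$ is tame and $R$ is a finite dimensional representation of $L$, then $N\times R$, mapped to $X$ through $N$, is tame.
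\end{enumerate}
\end{lemma}
\begin{proof}
(1) The variety $\bar N$ is a completion of $N\setminus N'$, and $N'\cup\partial N$ is a completion of $N'$. Intersecting the triple $\bar N\supset N'\cup\partial N\supset\partial N$ with $f^{-1}(O)$, we get the exact sequence
$$
\cH^{i-1}(N')\to\cH^i(N\setminus N')\to\cH^i(N)\to\cH^i(N').
$$
Its outer terms have weights at most $i$. So one of the inner terms has weights at most $i$ if and only if the other does.

(2) Take the completion $\bar N\times\P(R\oplus\C)$. With $d=\dim R$, the Thom isomorphism reads $\cH^i(N\times R)\simeq\cH^{i-2d}(N)(-d)$, and the twist raises weights by $2d$.
\end{proof}

The next lemma is well known~\cite{Ga,H,DHL}. We include the proof in order to keep track of the torus.

\begin{lemma}\label{lem:paving}
For $w\in W$, there is a $T$-equivariant isomorphism $\pi^{-1}(C_w)\simeq C_w\times\Sigma_w$ over $C_w$, where $\Sigma_w=\pi^{-1}(w)$. The fibre $\Sigma_w$ has a finite filtration by closed $T$-stable subsets whose successive differences are isomorphic to representations of $T$.
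\end{lemma}
\begin{proof}
The subgroup of $B$ generated by the $U_\beta$ with $\beta>0$ and $w^{-1}\beta<0$ is normalized by $T$ and acts simply transitively on $C_w$. Its action on $\Sigma$ gives the isomorphism.

Let $r>0$. The map $p$ identifies $\Sigma_w$ with the preimage under $\pi'$ of the $s_r$-line through $w$. Let $u$ be the smaller of $w$ and $ws_r$. By~\eqref{eq:line}, this preimage is the union of the closed subset $\Sigma'_u$ and an open subset isomorphic to $U_\beta\times\Sigma'_{us_r}$. The second claim follows by induction on $r$.
\end{proof}

\begin{proposition}\label{prop:devissage}
All Schubert varieties are tame if and only if all Bott-Samelson varieties are tame.
\end{proposition}
\begin{proof}
We show that each of the two conditions is equivalent to the tameness of all cells $C_w$.

Let $J\subset W$ be a lower order ideal such that $C_v$ is tame for all $v\in J$, and let $X_J=\bigcup_{v\in J}C_v$. Adding the cells in order of increasing dimension and applying Lemma~\ref{lem:tame}(1), we see that $X_J$ is tame. By Lemma~\ref{lem:paving}, for any $s$ the variety $\pi^{-1}(X_J)$ has a filtration by closed subsets with differences $C_v\times R$, where $v\in J$. So it is tame by both parts of Lemma~\ref{lem:tame}. The case $J=W$ shows that tameness of all cells implies both conditions.

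Conversely, assume one of the two conditions. We prove that $C_w$ is tame by induction on the length of $w$. Let $J=\{v\mid v<w\}$ and let $s$ be a reduced expression of $w$. By the inductive hypothesis and the previous paragraph, $X_J$ and $\pi^{-1}(X_J)$ are tame. Over $X$, we have
$$
X_w\setminus X_J=C_w\simeq\Sigma\setminus\pi^{-1}(X_J).
$$
Since $X_w$ or $\Sigma$ is tame, Lemma~\ref{lem:tame}(1) shows that $C_w$ is tame.
\end{proof}

\subsection{The criterion}

\begin{theorem}\label{thm:open}
The restriction $H_L^\bullet(\Sigma,\Q)\to H_L^\bullet(\OSigma_Y,\Q)$ is surjective for all $s$ if and only if $H_L^i(X_w\setminus Y,\Q)$ has weights at most $i$ for all $i$ and $w$.
\end{theorem}
\begin{proof}
By (H2) and~\eqref{eq:twocases}, this restriction is surjective if and only if $\Sigma$ is tame. Now apply Proposition~\ref{prop:devissage} and~\eqref{eq:twocases}.
\end{proof}

\begin{theorem}\label{thm:main}
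Let $Y$ be any closed subset of $X$ and $L\subset T$ be any subtorus that stabilizes it. The following are equivalent:
\begin{enumerate}
\item $H^i(X_w\setminus Y,\Q)$ has weights at most $i$ for all $i$ and all $w\in W$;
\item $Y$ is $\Q$-admissible;
\item for all $s$, the restriction $H_L^\bullet(\Sigma,\Q)\to H_L^\bullet(\Sigma_Y,\Q)$ is surjective;
\item for all $s$ and $\rho$, some subset of $B_\rho$ restricts to an $S_L$-basis of $H_L^\bullet(\Sigma_Y,\Q)$, and some subset of $B_\rho$ restricts to an $S_L$-basis of $H_L^\bullet(\OSigma_Y,\Q)$.
\end{enumerate}
\end{theorem}
\begin{proof}
Conditions (1) and (2) are equivalent by Lemma~\ref{lem:duality} and Theorem~\ref{theorem:dummy} applied to the trivial torus.
Assume (2). By Theorem~\ref{thm:basis} and Lemma~\ref{lem:duality}, the restrictions of $B_\rho$ span both $H^\bullet(\Sigma_Y)$ and $H^\bullet(\OSigma_Y)$. Extract a basis from each of these spanning sets and apply Lemma~\ref{lem:LH}. This gives (4), which clearly implies (3).

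It remains to deduce (2) from (3). By induction on $\dim L$, it suffices to prove (3) for a subtorus $L_1\subset L$ of codimension one. Consider the Gysin sequence
$$
H_L^i(\Sigma_Y)\to H_{L_1}^i(\Sigma_Y)\to H_L^{i-1}(\Sigma_Y)(-1).
$$
By (3), the last term is a quotient of $H_L^{i-1}(\Sigma)(-1)$, so it is pure of weight $i+1$. The middle term has weights at most $i$ by (H1), because $\Sigma_Y$ is projective. Hence the second map is zero and the first is surjective. The composition $H_L^i(\Sigma)\to H_L^i(\Sigma_Y)\to H_{L_1}^i(\Sigma_Y)$ is therefore surjective, and it factors through $H_{L_1}^i(\Sigma)$.
\end{proof}

For $L\ne1$, the condition of Theorem~\ref{thm:open} can be strictly weaker than~\eqref{W}. Take $X=\P^1$, $L=T$ and $Y=\{0,\infty\}$. Then $H_T^\bullet(\C^\times)=\Q$, whereas $H^1(\C^\times)$ has weight $2$.

\section{Change of coefficients}\label{sec:coeff}

\subsection{Parity sheaves}
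Let $k$ be a field and $\cE(w,k)$ be the indecomposable parity sheaf on $X$ with support $X_w$. By~\cite[Section~4.1]{JMW}, every $\pi_*\underline k_\Sigma$ is a finite direct sum of shifts of these sheaves, and $\cE(w,k)$ occurs if $s$ is a reduced expression of $w$. The sheaf $\cE(w_0,k)$ is a shifted constant sheaf, and $\cE(w,\Q)$ is the intersection complex of $X_w$.

\begin{proposition}\label{prop:parity}
For a closed subset $Y\subset X$, the following are equivalent:
\begin{enumerate}
\item $Y$ is $k$-admissible;
\item for each $w$, the map $H^\bullet(\Sigma,k)\to H^\bullet(\Sigma_Y,k)$ is surjective for one reduced expression $s$ of $w$;
\item for each $w$, the map $H^\bullet(X,\cE(w,k))\to H^\bullet(Y,\cE(w,k)|_Y)$ is surjective.
\end{enumerate}
\end{proposition}
\begin{proof}
By proper base change, the map in (2) is $H^\bullet(X,\mathcal F)\to H^\bullet(Y,\mathcal F|_Y)$ for $\mathcal F=\pi_*\underline k_\Sigma$. Such a map is surjective for a direct sum if and only if it is surjective for each summand. Thus $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(1)$.
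\end{proof}

Let $f:N\to X$ be any proper $B$-equivariant morphism from an irreducible variety. By the decomposition theorem, $f_*IC_N$ is a direct sum of shifts of the $\cE(w,\Q)$. So~\eqref{W} implies that $IH^\bullet(N,\Q)\to H^\bullet(f^{-1}(Y),IC_N)$ is surjective. When $Y$ is a point, this is the complex version of the surjectivity theorem of~\cite{DHL}.

\begin{corollary}\label{cor:primes}
If $Y$ does not satisfy~\eqref{W}, then it is not $k$-admissible for any field $k$. If $Y$ satisfies~\eqref{W}, then it is $k$-admissible for all fields $k$ whose characteristic lies outside a finite set of primes.
\end{corollary}
\begin{proof}
Suppose that $Y$ is $\mathbb F_p$-admissible. Then $H^\bullet(\Sigma_Y,\mathbb F_p)$ vanishes in odd degrees. Hence $H^\bullet(\Sigma_Y,\Z_{(p)})$ is free and reduces to it modulo $p$. By Nakayama's lemma, the restriction from $\Sigma$ is surjective over $\Z_{(p)}$, and so over $\Q$. Theorem~\ref{thm:main} now gives~\eqref{W}.

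Conversely, assume~\eqref{W}. For a fixed $s$, the cokernel of $H^\bullet(\Sigma,\Z)\to H^\bullet(\Sigma_Y,\Z)$ and the torsion of $H^\bullet(\Sigma_Y,\Z)$ are finite. The restriction is surjective modulo any prime that divides neither order. By Proposition~\ref{prop:parity}, only finitely many $s$ have to be considered.
\end{proof}

\subsection{Subsets paved by Schubert cells}

\begin{theorem}\label{thm:paved}
Let $k$ be a field and $Y\subset X$ be a closed subset such that $H_c^\bullet(Y\cap C_w,k)$ vanishes in odd degrees for all $w$. Then $Y$ is $k$-admissible if and only if $H^\bullet(X,k)\to H^\bullet(Y,k)$ is surjective.
\end{theorem}
\begin{proof}
Necessity is the case $w=w_0$ of Proposition~\ref{prop:parity}(3). For sufficiency, list $W$ as $w_1,w_2,\ldots$ in order of nondecreasing length, and put $Y_n=Y\cap(C_{w_1}\cup\cdots\cup C_{w_n})$. By the vanishing assumption, each restriction $H^\bullet(Y)\to H^\bullet(Y_n)$ is surjective. Hence so is $H^\bullet(X)\to H^\bullet(Y_n)$.

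We prove by induction on $n$ that $H^\bullet(\Sigma)\to H^\bullet(\Sigma_{Y_n})$ is surjective. Let $w=w_n$. Lemma~\ref{lem:paving} and the K\"unneth formula give an exact sequence
$$
H_c^\bullet(Y\cap C_w)\otimes H^\bullet(\Sigma_w)\xrightarrow{\ j\ }H^\bullet(\Sigma_{Y_n})\to H^\bullet(\Sigma_{Y_{n-1}}).
$$
It is enough to lift each class $j(a\otimes f)$ to $\Sigma$. By Lemma~\ref{lem:borel} and Theorem~\ref{thm:basis}, the class $f$ extends to some $\tilde f\in H^\bullet(\Sigma)$. As $C_w$ is contractible, $\tilde f$ restricts to $1\otimes f$ on $C_w\times\Sigma_w$. The image of $a$ in $H^\bullet(Y_n)$ extends to some $\tilde a\in H^\bullet(X)$. Then $j(a\otimes f)$ is the restriction of $\pi^*(\tilde a)\tilde f$.
\end{proof}

The hypothesis holds whenever the sets $Y\cap C_w$ are paved by affine spaces. This covers suitable translates of all Hessenberg varieties in type $A$, including Springer fibres~\cite{T}.

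\subsection{Motives}
Let $k$ be any commutative ring and $DM$ be Voevodsky's category of geometric motives over $\C$ with coefficients in $k$. Every variety $V$ has a motive $M(V)$, covariant in $V$. These motives satisfy the K\"unneth and projective bundle formulas, and they fit into the triangles for abstract blow-ups and the Gysin triangles~\cite[Sections~3.5 and~4.1]{V}.

Bondarko's Chow weight structure (\cite{Bo}; we follow the convention of~\cite[Sections~1 and~2]{BS}) consists of two classes of objects $DM_{\le0}$ and $DM_{\ge0}$. Both are closed under extensions, direct summands and the twists $(d)[2d]$. Moreover,
$$
DM_{\ge0}[1]\subset DM_{\ge0},\qquad\mathrm{Hom}(DM_{\le0},DM_{\ge0}[1])=0.
$$
Motives of smooth varieties lie in $DM_{\le0}$, and motives of smooth projective varieties lie in both classes.

\begin{theorem}\label{thm:motives}
Let $Y\subset X$ be any closed subset. The morphism $M(\OSigma_Y)\to M(\Sigma)$ is a split monomorphism for all $s$ if and only if $M(X_w\setminus Y)\in DM_{\ge0}$ for all $w\in W$.
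\end{theorem}
\begin{proof}
In the notation of Section~\ref{sec:tame} with $L=1$, let $\cM(N)$ be the cone of $M(f^{-1}(O)\cap\partial N)\to M(f^{-1}(O))$. By the abstract blow-up triangle, it does not depend on the completion. For closed $N'\subset N$, the triple used in Lemma~\ref{lem:tame} gives a distinguished triangle
$$
\cM(N')\to\cM(N)\to\cM(N\setminus N')\to\cM(N')[1].
$$
The K\"unneth and projective bundle formulas give $\cM(N\times\C^d)\simeq\cM(N)(d)[2d]$. Therefore Lemma~\ref{lem:tame} remains true if ``tame'' means $\cM(N)\in DM_{\ge0}$. The proof of Proposition~\ref{prop:devissage} uses only Lemmas~\ref{lem:tame} and~\ref{lem:paving}. So all $M(X_w\setminus Y)$ lie in $DM_{\ge0}$ if and only if all $M(\OSigma_Y)$ do.

If $M(\OSigma_Y)$ is a direct summand of $M(\Sigma)$, then it lies in $DM_{\ge0}$. For the converse, let $Q$ be the cone of $M(\OSigma_Y)\to M(\Sigma)$. Filter $\Sigma_Y$ by closed subsets with smooth connected differences $Z_j$, of codimensions $c_j$ in $\Sigma$. The Gysin triangles present $Q$ as an iterated extension of the motives $M(Z_j)(c_j)[2c_j]$. Hence $Q\in DM_{\le0}$. If $M(\OSigma_Y)\in DM_{\ge0}$, then the morphism $Q\to M(\OSigma_Y)[1]$ is zero, and the triangle splits.
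\end{proof}

When $k$ is a field, Betti realization and Lemma~\ref{lem:duality} show that these conditions imply $k$-admissibility. We do not claim the converse.

\section{Applications and examples}\label{sec:appl}

\subsection{Subgroups}
A closed connected subgroup $H\subset G$ is {\it spherical} if it has finitely many orbits on $X$. It is then {\it of minimal rank} if the stabilizer of a point of the open orbit contains a maximal torus of $H$. For a line $\ell$, let $H_\ell$ be its stabilizer in $H$. The $H$-orbits in $H\ell\simeq H\times^{H_\ell}\ell$ correspond to the $H_\ell$-orbits in $\ell$.

Ressayre~\cite[Proposition~2.1]{R} proved that a spherical subgroup is of minimal rank if and only if all edges of its orbit graph have type $U$. In our notation, this condition reads as follows: whenever $H_\ell$ has a finite orbit on $\ell$, this orbit is a single point and its complement is a single orbit.

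\begin{theorem}\label{thm:subgroups}
Let $H\subset G$ be a closed connected subgroup and $k$ be a field. The following are equivalent:
\begin{enumerate}
\item all translates of all closed $H$-stable subsets of $X$ are $k$-admissible;
\item all closed $H$-stable subsets of $X$ are linear;
\item $H$ is spherical of minimal rank.
\end{enumerate}
\end{theorem}
\begin{proof}
The operations $\E_t$ and $\A_t$ preserve closed $H$-stable sets. So (1) and (2) are equivalent by Proposition~\ref{prop:converse}, and (2) just says that closed $H$-stable sets meet lines in connected sets.

Assume (3). An orbit of $H_\ell$ on $\ell$ is finite or cofinite. Hence $\ell$ is either one orbit or the union of a fixed point and one orbit. Every closed $H_\ell$-stable subset of $\ell$ is thus connected, which proves (2).

Assume (2). If $x\in\ell$ has a finite $H_\ell$-orbit, then $Hx$ is closed in $H\ell$, so $\overline{Hx}\cap\ell=H_\ell x$. If two distinct points $x,y\in\ell$ had finite orbits, then $\overline{Hx}\cup\overline{Hy}$ would meet $\ell$ in a finite disconnected set. So at most one point of $\ell$ has a finite orbit. The remaining points form a single orbit, since any two cofinite sets intersect. It follows that $\E_t$ takes a union of $n$ orbits of $H$ to a union of at most $2n$ orbits. If $s$ is a reduced expression of $w_0$, then $\E_{s_1}\cdots\E_{s_r}$ takes any orbit to $X$. Thus $H$ is spherical, and it is of minimal rank by Ressayre's criterion.
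\end{proof}

Besides the parabolic subgroups, the subgroups of minimal rank include
$$
\mathrm{Sp}_{2n}\subset\SL_{2n},\qquad\mathrm{SO}_{2n-1}\subset\mathrm{SO}_{2n},\qquad G_2\subset\mathrm{SO}_7,\qquad F_4\subset E_6
$$
and the diagonal in $G\times G$, see~\cite[Theorem~A]{R}. Theorem~\ref{thm:basis} gives bases over any ring for all their closed stable subsets. One example is the variety of flags in $\C^{2n}$, $n\ge2$, whose two-dimensional member is isotropic for a fixed symplectic form. It is not stable under any maximal torus of $\SL_{2n}$.

\subsection{Pavings and costalks}\label{sec:borel}
In~\cite[Section~5.1]{S1}, it is left open whether $\Sigma\setminus\pi^{-1}(x)$ has an affine paving. It does.

\begin{proposition}
If a locally closed subset $V\subset X$ is stable under a Borel subgroup $B_1$, then $\Sigma_V$ has an affine paving.
\end{proposition}
\begin{proof}
The intersection $B\cap B_1$ contains a maximal torus $T_1$, which acts on $\Sigma$ with finitely many fixed points. Choose a generic cocharacter of $T_1$ whose attracting sets in $X$ are the $B_1$-orbits. Its attracting sets in $\Sigma$ form an affine paving~\cite{BB}. Since $\pi$ is equivariant, it maps each of these cells into a single $B_1$-orbit. So $\Sigma_V$ is a union of cells.
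\end{proof}

Now let $Y$ be linear and $i:\Sigma_Y\to\Sigma$ be the embedding. Theorem~\ref{thm:basis} yields a split exact sequence of free $S_L$-modules
$$
0\to H_L^\bullet(\Sigma_Y,i^!\underline k)\to H_L^\bullet(\Sigma,k)\to H_L^\bullet(\OSigma_Y,k)\to0,
$$
which is obtained from the sequence for $\Z$ by extension of scalars. The same is therefore true of the costalk-to-stalk map $H_L^\bullet(\Sigma_Y,i^!\underline k)\to H_L^\bullet(\Sigma_Y,k)$. When $Y$ is a point, this is the map studied in~\cite[Section~6]{S1}, and characteristic $2$ in type $C_n$ is no longer excluded.

\subsection{Examples}\label{sec:examples}
Our first example shows that the condition for $w=w_0$ alone does not suffice in~\eqref{W}. Let $G=\SL_3(\C)$, and let $Y$ be the union of the two $T$-stable curves that join $s_1s_2$ to $s_1$ and to $s_2$. They meet in one point. Their homology classes are $\alpha_2^\vee$ and $\alpha_1^\vee+\alpha_2^\vee$, so $H^\bullet(X,\Z)\to H^\bullet(Y,\Z)$ is surjective. However, $Y$ meets the smooth surface $X_{s_2s_1}$ in the two points $s_1$ and $s_2$. Hence $H^3(X_{s_2s_1}\setminus Y,\Q)\simeq\Q(-2)$ has weight $4$, and $Y$ is not admissible over any field.

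The second example shows that the exceptional primes of Corollary~\ref{cor:primes} can be prescribed. Let $G=\SL_{n+1}(\C)$, and let $Y$ be the preimage under $X\to\P^n$ of the rational normal curve
$$
C=\{[z^n:z^{n-1}y:\cdots:y^n]\}.
$$
This curve consists of the $B$-fixed point and an affine line in the open $B$-orbit. So each $Y\cap C_w$ is empty or an affine space. By the Leray-Hirsch theorem, $H^\bullet(X,k)\to H^\bullet(Y,k)$ is surjective if and only if $H^2(\P^n,k)\to H^2(C,k)$ is, and the latter map is multiplication by $n$. By Theorem~\ref{thm:paved}, the set $Y$ is $k$-admissible exactly when $n\ne0$ in $k$. In particular, for $n\ge2$ it satisfies~\eqref{W} without being linear.

\begin{thebibliography}{DHL}

\bibitem[ARS]{ARS} R.~P.~Anstee, L.~R\'onyai, A.~Sali, Shattering news, {\it Graphs Combin.} {\bf 18} (2002), 59--73.

\bibitem[BB]{BB} A.~Bia\l ynicki-Birula, Some properties of the decompositions of algebraic varieties determined by actions of a torus, {\it Bull. Acad. Polon. Sci.} {\bf 24} (1976), 667--674.

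\bibitem[Bo]{Bo} M.~V.~Bondarko, Weight structures vs. $t$-structures; weight filtrations, spectral sequences, and complexes (for motives and in general), {\it J. K-Theory} {\bf 6} (2010), 387--504.

\bibitem[BS]{BS} M.~V.~Bondarko, V.~A.~Sosnilo, Detecting effectivity of motives, their weights, connectivity, and dimension via Chow-weight (co)homology, arXiv:1411.6354.

\bibitem[DHL]{DHL} M.~A.~de Cataldo, T.~J.~Haines, L.~Li, Frobenius semisimplicity for convolution morphisms, {\it Math. Z.} {\bf 289} (2018), 119--169.

\bibitem[D2]{D2} P.~Deligne, Th\'eorie de Hodge II, {\it Publ. Math. IH\'ES} {\bf 40} (1971), 5--57.

\bibitem[D3]{D3} P.~Deligne, Th\'eorie de Hodge III, {\it Publ. Math. IH\'ES} {\bf 44} (1974), 5--77.

\bibitem[Ga]{Ga} S.~Gaussent, The fibre of the Bott-Samelson resolution, {\it Indag. Math.} {\bf 12} (2001), 453--468.

\bibitem[Go]{Go} T.~Gobet, Twisted filtrations of Soergel bimodules and linear Rouquier complexes, arXiv:1601.00339.

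\bibitem[H]{H} M.~H\"arterich, The $T$-equivariant cohomology of Bott-Samelson varieties, arXiv:math/0412337.

\bibitem[JMW]{JMW} D.~Juteau, C.~Mautner, G.~Williamson, Parity sheaves, {\it J. Amer. Math. Soc.} {\bf 27} (2014), 1169--1212.

\bibitem[R]{R} N.~Ressayre, Spherical homogeneous spaces of minimal rank, {\it Adv. Math.} {\bf 224} (2010), 1784--1800; arXiv:0909.0653.

\bibitem[S1]{S1} V.~Shchigolev, Bases of $T$-equivariant cohomology of Bott-Samelson varieties, arXiv:1601.07146.

\bibitem[S2]{S2} V.~Shchigolev, Nested fibre bundles in Bott-Samelson varieties, arXiv:2006.00551.

\bibitem[T]{T} J.~S.~Tymoczko, Linear conditions imposed on flag varieties, {\it Amer. J. Math.} {\bf 128} (2006), 1587--1604.

\bibitem[V]{V} V.~Voevodsky, Triangulated categories of motives over a field, in: {\it Cycles, transfers, and motivic homology theories}, Ann. of Math. Stud. {\bf 143}, Princeton Univ. Press, 2000, 188--238.

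\end{thebibliography}

\end{document}

Correction: in the first sentence of the proof of Theorem~\ref{thm:main}, the reference \ref{theorem:dummy} should read \ref{thm:open}.
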